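\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}

\title{The B\'ezout Range and the Constant Rank Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be subvarieties of a simple complex abelian variety $A$ with $\dim X+\dim Y\geq \dim A$. For how many endomorphisms $\lambda$ can $X\cap\lambda Y$ be larger than expected? Baldi and Urbanik bounded this number in terms of numerical invariants, by means of a uniform geometric Zilber--Pink theorem for variations of mixed Hodge structures. They also showed that the intersections $X\cap[n]Y$ become analytically dense in $X$.

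We give a short proof of both statements whose main tool is the constant rank theorem. It treats all translates of $\lambda Y$ at once, and its bound is explicit and independent of the degree of the polarization. As a complement, we shorten the proof of their density one theorem for $\dim X+\dim Y<\dim A$.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are complex. We first fix some terminology from intersection theory.

\begin{defn}
Let $X,Y$ be irreducible closed subvarieties of a smooth variety of dimension $g$. Every component of $X\cap Y$ has dimension at least $\dim X+\dim Y-g$. The union of the components for which equality holds is denoted by $(X\cap Y)^{\mathrm e}$. If this union is all of $X\cap Y$, then $X$ and $Y$ \emph{meet properly}.
\end{defn}

\subsection{Motivation: B\'ezout and moving by endomorphisms}

Barth \cite{Ba} proved that two subvarieties $X,Y$ of a simple abelian variety $A$ intersect as soon as $\dim X+\dim Y\geq\dim A$. Prasad \cite{Pr} and Debarre \cite{De} found short proofs based on tangent spaces, and Debarre and Moonen \cite{DM} extended the result to positive characteristic. The intersection need not be proper, but it becomes so after a general translation of $Y$.

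Baldi and Urbanik \cite{BU} asked what happens if $Y$ is moved by endomorphisms instead. These form a discrete set, so genericity arguments do not apply directly, and their answer goes through the theory of unlikely intersections. Our purpose is to show that a tangent space argument is enough here too.

\subsection{Main results}

Throughout, $(A,\LL)$ is a simple polarized abelian variety of dimension $g\geq1$, and $X,Y\subset A$ are irreducible closed subvarieties. We put $\deg_\LL X=\LL^{\dim X}\cdot X$ and
\[
N=g^2+2g,\qquad C=\bigl(27^{N}\deg_\LL X\cdot\deg_\LL Y\bigr)^{2^{N}}.
\]

\subsubsection{Inside the B\'ezout range}

The following statement contains the main theorem of Baldi and Urbanik, \cite[Thm.~1.8]{BU}, and hence also \cite[Thm.~1.6]{BU}.

\begin{thm}\label{main}
Assume that $\dim X+\dim Y\geq g$.
\begin{enumerate}
\item[(1)] For all but at most $C$ elements $\lambda\in\End(A)$, the variety $X$ meets every translate of $\lambda Y$ properly.
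\item[(2)] Suppose that $\dim Y>0$, and let $\Omega\subset X$ be non-empty and open in the analytic topology. For all but finitely many $n\in\Z$, the set $\Omega$ meets every translate of $[n]Y$. Consequently, for each infinite $I\subset\Z$, the union
\[
\bigcup_{n\in I}(X\cap[n]Y)^{\mathrm e}
\]
is analytically dense in $X$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $\dim Y>0$ is implicit in \cite{BU} and cannot be dropped. If $Y$ is a point, then $X=A$, and the points $[n]Y$ converge along some infinite set $I$.
\end{rem}

For (1), we let $\lambda$ vary in the vector space $M$ of all linear endomorphisms of the Lie algebra of $A$, and we cut $X\times Y\times M$ into finitely many strata on which two linear maps have constant rank. An intersection that is too large can only come from a stratum on which $\lambda$ is constant. Otherwise, differentiating with respect to $\lambda$ would make a non-zero holomorphic $1$-form on a compact curve exact. The constant $C$ simply counts the strata.

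For (2), we follow \cite[\S3.2]{BU} in approximating $[n]Y$ by a tangent plane of $Y$. We choose this plane to be dense in $A$, which removes the need for equidistribution and for passing to subsequences. The observation that a dense plane, once it is transverse to $X$ somewhere, must actually meet $X$ appears in work of Gallinaro \cite{Ga}.

\subsubsection{Outside the B\'ezout range}

Part of the argument also shortens the proof of \cite[Thm.~1.11]{BU}, which we state in quantitative form.

\begin{thm}\label{outside}
Assume that $\dim X+\dim Y<g$ and let $\varepsilon>0$. The number of integers $1\leq n\leq T$ such that $X\cap[n]Y$ contains a non-torsion point is $O(T^{\varepsilon})$.
\end{thm}

By Raynaud's theorem \cite{Ra}, $X$ and $Y$ contain finitely many torsion points. So the $n\geq1$ for which $X\cap[n]Y$ contains a torsion point form a finite union of arithmetic progressions. If this union has density $\delta$, then $X\cap[n]Y=\varnothing$ for a set of $n$ of density $1-\delta$.

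For Theorem~\ref{outside} we keep the strategy of \cite{BU}, which combines point counting with Ax's theorem. Neither tool is used for Theorem~\ref{main}. Stronger results are known for two curves \cite{BDK}, and a proof of the abelian Zilber--Pink conjecture has been announced \cite{OA}. We use neither.

\subsubsection{Uniformity and earlier work}

In \cite{BU}, the finiteness in Theorem~\ref{main}(1) is deduced from the geometric Zilber--Pink theorem for $A\times A$. That theorem rests on Ax's theorem \cite{Ax}; see \cite{Ki,Re,HP}. Uniformity is then obtained from a new version for families of variations of mixed Hodge structures. This version and its abelian case \cite[Thms.~4.4 and 1.14]{BU} are more general than the application requires, and we do not reprove them. When $X$ and $Y$ are curves, a direct argument with a much better bound on the number of exceptional integers is given in \cite[\S2.2]{BDK}.

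Our proof borrows three ideas. Following a tangent space along a fibre is the method of Prasad and Debarre. Reaching a contradiction from an exact invariant form goes back to Ax. Iterating Jacobian conditions while controlling degrees is familiar from the structure theorem of Bombieri, Masser and Zannier \cite{BMZ}. The step that we have not seen elsewhere is Proposition~\ref{key}, which replaces the Zilber--Pink input.

\subsection{Plan of the paper}

Section~\ref{background} collects the elementary facts we need. Section~\ref{inside} proves Theorem~\ref{main} apart from the value of $C$, which is obtained in Section~\ref{uniform}. Section~\ref{final} proves Theorem~\ref{outside}.

\section{General background}\label{background}

Write $A=V/\Lambda$, with quotient map $\pi:V\to A$, and identify all tangent spaces of $A$ with $V$. We view $\End(A)$ inside $M=\End_\C(V)$. As $A$ is simple, every non-zero endomorphism is an isogeny, and so is invertible in $M$.

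\subsection{Maps of constant rank}\label{cr}

Let $\phi$ be a holomorphic map of constant rank from a manifold $S$ to a vector space. By the constant rank theorem, $\phi$ is locally a submersion onto a submanifold. Its fibres are therefore smooth, with tangent spaces $\ker d\phi$. Moreover, \emph{the subspace $d\phi(T_sS)$ is locally constant as $s$ moves in a fibre}, because it is the tangent space of that submanifold at $\phi(s)$.

\subsection{Two consequences of simplicity}

Both parts of the next lemma are classical; for (a), compare \cite[Lem.~1]{Pr}.

\begin{lem}\label{simple}
\begin{enumerate}
\item[(a)] Let $y:\Gamma\to A$ be a non-constant morphism from an irreducible algebraic curve, and let $\eta\neq0$ be an invariant holomorphic $1$-form on $A$. Then $y^*\eta$ is not the differential of a rational function on $\Gamma$. In particular $y^*\eta\neq0$.
\item[(b)] Let $Z\subsetneq A$ be an irreducible closed subvariety, and let $v\in V$ be non-zero. Then $v\notin T_zZ$ for general $z\in Z$.
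\end{enumerate}
\end{lem}

\begin{proof}
(a) We may take $\Gamma$ smooth and projective. If $y^*\eta=dh$, then $h$ has no poles, so $y^*\eta=0$. The homomorphism $\operatorname{Jac}(\Gamma)\to A$ induced by $y$ is non-zero, hence surjective. Thus pullback by $y$ is injective on invariant forms, a contradiction.

(b) Otherwise $v$ is tangent to the smooth locus of $Z$ everywhere. For small $\tau\in\C$, translation by $\pi(\tau v)$ then carries a non-empty analytic open subset of $Z$ into $Z$, and so preserves $Z$. The stabilizer of $Z$ is thus an algebraic subgroup of positive dimension. It equals $A$, which forces $Z=A$.
\end{proof}

\section{Intersections of subvarieties inside the B\'ezout range}\label{inside}

For $\lambda\in\End(A)$, consider the morphism
\[
f_\lambda:A\times A\to A,\qquad (x,y)\mapsto x-\lambda y .
\]
Theorem~\ref{main} concerns the fibres and the images of its restriction to $X\times Y$.

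\subsection{Finiteness in Theorem~\ref{main}(1)}

Let $P=A\times A\times M$, with coordinates $(x,y,t)$; it has dimension $N$. It carries the algebraic $1$-forms $dx,dy$ with values in $V$, and $dt$ with values in $M$. Put
\[
\omega=dx-t\,dy .
\]

\begin{defn}
A \emph{stratum} is a smooth irreducible locally closed subvariety $S\subset P$ such that the two linear maps
\[
dt:T_sS\to M,\qquad (\omega,dt):T_sS\to V\oplus M
\]
have ranks independent of $s\in S$.
\end{defn}

Every irreducible subvariety of $P$ has a dense open subset which is a stratum. By induction on the dimension, every closed subset of $P$ is a finite union of strata.

Let $S$ be a stratum and $\lambda\in\End(A)$. We regard the slice $S_\lambda=S\cap\{t=\lambda\}$ as a subvariety of $A\times A$. By \S\ref{cr}, it is smooth of pure dimension, with tangent spaces $\ker dt$. On it we have $df_\lambda=\omega$, and this map has constant rank.

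\begin{prop}\label{key}
Let $S$ be a stratum on which $t$ is not constant, and let $\lambda\in\End(A)$. Then $f_\lambda:S_\lambda\to A$ is an immersion or a submersion.
\end{prop}

\begin{proof}
Suppose that it is neither, and let $R$ be a connected component of $S_\lambda$.

By \S\ref{cr}, the subspace $dt(T_sS)\subset M$ is the same for all $s\in R$. It is non-zero because $t$ is not constant. Fix $\mu\neq0$ in it. A surjection of vector bundles splits over an affine variety, so on a non-empty affine open subset $R'\subset R$ there is an algebraic section $\partial$ of $TS|_{R'}$ with
\[
dt(\partial)=\mu .
\]

Since $f_\lambda$ is not a submersion, the closure $Z$ of $f_\lambda(R)$ is not all of $A$. For general $s\in R'$ we have $\omega(T_sR)=T_{f_\lambda(s)}Z$. Applying Lemma~\ref{simple}(b) to a non-zero vector of $\mu(V)$, we find $s_0\in R'$ such that $U=\omega(T_{s_0}R)$ does not contain $\mu(V)$. Choose a linear form $\xi$ on $V$ with
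\[
\xi(U)=0,\qquad \xi\mu\neq0 .
\]

On a small analytic neighbourhood of $s_0$ in $S$, lift $x,y$ to holomorphic maps $\tilde x,\tilde y$ with values in $V$, and set $\Phi=(\tilde x-t\tilde y,\;t)$. Its differential
\[
d\Phi=\bigl(\omega-(dt)\,\tilde y,\;dt\bigr)
\]
has the same kernel as $(\omega,dt)$, so $\Phi$ has constant rank. Near $s_0$, the fibre of $\Phi$ through $s_0$ coincides with the fibre $F$ of $f_\lambda|_{R'}$ through $s_0$. By \S\ref{cr}, the subspace $E=d\Phi(T_sS)$ does not depend on $s\in F$ near $s_0$. Taking $s=s_0$ shows that $E\cap(V\oplus0)=U\oplus0$.

Along $F$ near $s_0$, the vectors
\[
d\Phi(\partial)=\bigl(\omega(\partial)-\mu\tilde y,\;\mu\bigr)
\]
all lie in $E$ and have the same second component. Hence $\omega(\partial)-\mu\tilde y$ is constant modulo $U$ there. Applying $\xi$ and differentiating, we obtain
\begin{equation}\label{exact}
\xi\mu\,dy=dh\quad\text{on $F$ near $s_0$},\qquad\text{where } h=\xi(\omega(\partial)).
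\end{equation}
Note that $h$ is an algebraic function on $R'$.

Since $f_\lambda$ is not an immersion, $F$ contains an irreducible algebraic curve $\Gamma$ through $s_0$. The map $y$ is not constant on $\Gamma$, because $x-\lambda y$ is. So \eqref{exact} contradicts Lemma~\ref{simple}(a) for the invariant form $\eta=\xi\mu$.
\end{proof}

Now let $X$ and $Y$ have arbitrary dimensions, and write $X\times Y\times M$ as a finite union of strata. Call $\lambda\in\End(A)$ \emph{exceptional} if $\lambda=0$, or if $t$ is identically equal to $\lambda$ on one of these strata. There are finitely many exceptional endomorphisms.

\begin{cor}\label{fibres}
If $\lambda$ is not exceptional, then every fibre of $f_\lambda:X\times Y\to A$ has dimension at most $\max(0,\dim X+\dim Y-g)$.
\end{cor}

\begin{proof}
The slices $S_\lambda$ of the chosen strata cover $X\times Y$. If $S_\lambda\neq\varnothing$, then $t$ is not constant on $S$. By Proposition~\ref{key}, the fibres of $f_\lambda$ on $S_\lambda$ are then finite or of dimension $\dim S_\lambda-g\leq\dim X+\dim Y-g$.
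\end{proof}

Assume for the rest of this section that $\dim X+\dim Y\geq g$. Let $\lambda$ be non-exceptional and $a\in A$. The intersection $X\cap(\lambda Y+a)$ is the projection to $X$ of the fibre of $f_\lambda|_{X\times Y}$ over $a$, so its dimension is at most $\dim X+\dim Y-g$. Since $\lambda$ is an isogeny, $\dim\lambda Y=\dim Y$, and the intersection is proper. This proves Theorem~\ref{main}(1) with some finite constant.

The bound on the fibres also shows that $f_\lambda(X\times Y)=A$. In particular, these intersections are non-empty.

\subsection{Proof of Theorem~\ref{main}(2)}

We have just seen that $f_n:X\times Y\to A$ is surjective for some integer $n\neq0$. By generic smoothness, $T_xX+T_yY=V$ for all $(x,y)$ in a dense Zariski open subset of $X^{\mathrm{sm}}\times Y^{\mathrm{sm}}$.

Each non-trivial continuous character of $A$ has the form $\pi(v)\mapsto e^{i\operatorname{Re}\xi(v)}$, with $\xi\neq0$ a complex linear form. It is trivial on $\pi(T_yY)$ only if $\xi(T_yY)=0$. As $\dim Y>0$, Lemma~\ref{simple}(a) shows that the latter condition defines a proper Zariski closed subset of $Y^{\mathrm{sm}}$. There are countably many characters. So Baire's theorem gives smooth points $x_0\in\Omega$ and $y_0\in Y$ such that, with $U=T_{y_0}Y$, we have $T_{x_0}X+U=V$ and no non-trivial character is trivial on $\pi(U)$. By Kronecker's theorem, $\pi(U)$ is dense in $A$.

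After shrinking $\Omega$ around $x_0$, the map
\[
\theta:\Omega\times U\to A,\qquad (x,u)\mapsto x-\pi(u)
\]
is a submersion. Its image is open, non-empty and invariant under the dense subgroup $\pi(U)$. Hence $\theta$ is surjective.

Parametrize $Y$ near $y_0$ by $u\mapsto y_0+\pi(u+\psi(u))$, where $u\in U$ is small and $\psi(u)=O(|u|^2)$. Put $e_n(u)=n\psi(u/n)$. On any bounded subset of $U$, this is defined for large $|n|$ and tends uniformly to $0$. Using the point of $Y$ with parameter $u/n$, we see that
\begin{equation}\label{zoom}
\theta(x,u)-\pi(e_n(u))\in A_n:=\Omega-[n]Y+[n]y_0 .
\end{equation}

Let $a\in A$. Choose a continuous section $z\mapsto(x(z),u(z))$ of $\theta$ over a small closed ball $B$ of radius $2r$ centred at $a$. For large $|n|$ we have $|e_n(u(z))|\leq r$ on $B$. For every $b$ within distance $r$ of $a$, the map $z\mapsto b+\pi(e_n(u(z)))$ then sends $B$ to itself, and has a fixed point by Brouwer's theorem. By \eqref{zoom}, this gives $b\in A_n$.

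Thus each point of $A$ has a neighbourhood which lies in $A_n$ for all large $|n|$. By compactness, $A_n=A$ for all large $|n|$. This means that $\Omega$ meets every translate of $[n]Y$. The last assertion of the theorem follows, since $X\cap[n]Y=(X\cap[n]Y)^{\mathrm e}$ for all but finitely many $n$. \qed

\section{Strata and uniformity}\label{uniform}

It remains to count strata. Compactify $P$ to $\overline P=A\times A\times\PP^{g^2}$, and embed $\overline P$ in projective space by the very ample bundle $H=\LL^{3}\boxtimes\LL^{3}\boxtimes\OO(1)$. The \emph{degree} of a closed subset of $P$ is the sum of the degrees of the closures of its irreducible components.

\subsection{Counting strata}

\begin{lem}\label{step}
An irreducible closed subset $Z\subset P$ of degree $D$ contains a dense open stratum whose complement has degree at most $3ND^2$.
\end{lem}

\begin{proof}
Take affine coordinates $z_i$ on a standard chart of the projective space that meets $Z$, numbered so that $z_1,\dots,z_r$ is a transcendence basis of $\C(Z)$. Linear projections do not increase degrees, so each other $z_j$ satisfies on $Z$ an irreducible equation in $z_1,\dots,z_r,z_j$ of degree at most $D$. The differentials of these equations cut out the tangent space of $Z$ at a general point. Homogenizing $c=N-r$ of them, we get sections $\sigma_1,\dots,\sigma_c\in H^0(\overline P,H^D)$ which vanish on $Z$ and have independent differentials at a general point of $Z$.

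Fix a basis of the invariant vector fields of the group $P$; these extend to regular vector fields on $\overline P$. Evaluate on this basis the forms $d\sigma_i$, the components of $dt$, and the components of $\omega$. This gives a matrix on $\overline Z$ with $N$ columns. The entries in the three groups of rows are, respectively:
\begin{itemize}
\item[-] sections of $H^D|_{\overline Z}$, well defined because the $\sigma_i$ vanish on $\overline Z$;
\item[-] constants;
\item[-] polynomials of degree at most one in $t$, that is, sections of $\OO(1)$.
\end{itemize}
Consider the three submatrices with rows $(d\sigma)$, $(d\sigma,dt)$ and $(d\sigma,dt,\omega)$. In each, choose a largest minor that is not identically zero on $Z$, the empty minor being $1$. On the open subset of $Z$ where all three minors are non-zero, the three ranks are constant and the first equals $c$. There $Z$ is smooth with tangent space $\bigcap_i\ker d\sigma_i$, so this open subset is a stratum.

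Each minor is a section of $H^{aD}\otimes\OO(b)$ for some $a,b\geq0$ with $a+b\leq N$. Since $H\otimes\OO(-1)$ is globally generated, B\'ezout's theorem bounds the degree of its zero set by $(aD+b)D\leq ND^2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}(1)}

Let $Z_0=X\times Y\times M$. Given $Z_k$, apply Lemma~\ref{step} to each of its components, and let $Z_{k+1}$ be the union of the complements of the resulting strata. The dimension drops at each step, so $Z_{N+1}=\varnothing$.

Write $D_k$ for the degree of $Z_k$. Step $k$ produces at most $D_k$ strata, and $D_{k+1}\leq3ND_k^2$. Hence $3ND_k\leq(3ND_0)^{2^k}$, and $Z_0$ is a union of at most
\[
\sum_{k=0}^{N}D_k\leq\frac{N+1}{3N}\,(3ND_0)^{2^N}<(3ND_0)^{2^N}
\]
strata. With $d=\dim X$ and $e=\dim Y$, we have
\[
D_0=\frac{(d+e+g^2)!}{d!\,e!\,(g^2)!}\;3^{d+e}\deg_\LL X\cdot\deg_\LL Y\leq9^N\deg_\LL X\cdot\deg_\LL Y .
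\]
As $3N\leq3^N$, there are fewer than $C$ strata. For this choice of strata, at most $C$ endomorphisms are exceptional, including $0$. \qed

\section{Intersections of subvarieties outside the B\'ezout range}\label{final}

This section relies on two published theorems. The first is the counting theorem of Habegger and Pila \cite[Cor.~7.2]{HP}, in the form recorded in \cite[Thm.~9.1]{DR}.

\begin{thm}\label{count}
Let $\mathcal D\subset\R^k\times\R^l$ be definable in $\R_{\mathrm{an},\exp}$ and let $\varepsilon>0$. There is $c>0$ with the following property. Let $T\geq1$, and let $\Sigma\subset\mathcal D$ consist of points whose first $k$ coordinates are integers in $[-T,T]$. If $\Sigma$ has more than $cT^\varepsilon$ distinct projections to $\R^l$, then there is a continuous path $[0,1]\to\mathcal D$, starting in $\Sigma$ and real analytic on $(0,1)$, whose projection to $\R^k$ is semialgebraic and whose projection to $\R^l$ is not constant.
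\end{thm}

The second is a case of Ax's theorem \cite{Ax}; see also \cite[Thm.~3.8]{Ki}.

\begin{thm}\label{ax}
Let $B$ be an abelian variety and $z:(0,1)\to\operatorname{Lie}B$ a non-constant real analytic map. Suppose that the image of $\exp z$ lies in no translate of a proper abelian subvariety, and let $W$ be its Zariski closure. Then $\operatorname{trdeg}_\C\C(z)+\dim W\geq\dim B+1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{outside}]
Use a basis of $\Lambda$ to identify $V$ with $\R^{2g}$. Let $\widetilde X,\widetilde Y$ be the preimages of $X,Y$ in $[0,1]^{2g}$, and consider the definable set
\[
\mathcal D=\{(t,a;x,y)\in(\R\times V)\times(\widetilde X\times\widetilde Y):x-ty=a\}.
\]
Each non-exceptional $1\leq n\leq T$ for which $X\cap[n]Y$ has a non-torsion point gives a point $(n,a;x,y)\in\mathcal D$ with $a$ integral, its coordinates in $[-T,T]$, and $\pi(y)$ not torsion. Different $n$ give different pairs $(x,y)$. If there are more than $cT^\varepsilon$ such $n$, Theorem~\ref{count} provides a path $(t,a;x,y)$ in $\mathcal D$ with the following properties: $t(0)$ is a non-exceptional integer, $(x,y)$ is not constant, and the field $K=\C(t,a)$ has transcendence degree at most one.

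Since $x=ty+a$, the field $\C(x,y)$ has transcendence degree at most $g+1$, while $\dim(X\times Y)\leq g-1$. By Theorem~\ref{ax}, the path $(\pi x,\pi y)$ lies in a translate of a proper abelian subvariety of $A\times A$. So $\alpha x+\beta y$ is a constant $b$ for some $\alpha,\beta\in\End(A)$, not both zero, and
\[
(t\alpha+\beta)\,y=b-\alpha a .
\]

We claim that $t\alpha+\beta$ is invertible over $K$. If $t$ is not constant, this holds because $\alpha$ or $\beta$ is invertible. If $t=n$ is constant, then $n\alpha+\beta\in\End(A)$ is invertible unless it is zero. In the latter case $x-ny$ would be constant along the path, whereas $f_n$ has finite fibres on $X\times Y$ by Corollary~\ref{fibres}. This proves the claim.

Thus $y$ and $x$ have coordinates in $K$. One of them is not constant, and its image in $A$ lies in a subvariety of dimension at most $g-1$. As $A$ is simple, Theorem~\ref{ax} gives $1+(g-1)\geq g+1$, a contradiction.
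\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups, \emph{Amer. J. Math.} 94 (1972), 1195--1204.

\bibitem{BU} G.~Baldi and D.~Urbanik, Intersections and the B\'ezout range: Abelian varieties, arXiv preprint, April 2026.

\bibitem{BDK} F.~Barroero, G.~A.~Dill and L.~K\"uhne, Intersecting a curve in an abelian variety with multiples of another curve, arXiv:2610.10212.

\bibitem{Ba} W.~Barth, Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen, \emph{Invent. Math.} 5 (1968), 42--62.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, Anomalous subvarieties---structure theorems and applications, \emph{Int. Math. Res. Not.} (2007), rnm057.

\bibitem{DR} C.~Daw and J.~Ren, Applications of the hyperbolic Ax--Schanuel conjecture, \emph{Compos. Math.} 154 (2018), 1843--1888.

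\bibitem{De} O.~Debarre, Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties, \emph{J. Reine Angew. Math.} 467 (1995), 187--197.

\bibitem{DM} O.~Debarre and B.~Moonen, B\'ezout's theorem for abelian varieties, arXiv:2509.14940.

\bibitem{Ga} F.~Gallinaro, Solving systems of equations of raising-to-powers type, arXiv:2103.15675; see also On some systems of equations in abelian varieties, \emph{Int. Math. Res. Not.} (2024).

\bibitem{HP} P.~Habegger and J.~Pila, O-minimality and certain atypical intersections, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 813--858.

\bibitem{Ki} J.~Kirby, The theory of the exponential differential equations of semiabelian varieties, \emph{Selecta Math.} 15 (2009), 445--486.

\bibitem{OA} OpenAI, The abelian Zilber--Pink conjecture, preprint, September 2026.

\bibitem{Pr} D.~Prasad, B\'ezout's theorem for simple abelian varieties, \emph{Exposition. Math.} 11 (1993), 465--467.

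\bibitem{Ra} M.~Raynaud, Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion, in \emph{Arithmetic and Geometry, Vol.~I}, Birkh\"auser, 1983, 327--352.

\bibitem{Re} G.~R\'emond, Intersection de sous-groupes et de sous-vari\'et\'es III, \emph{Comment. Math. Helv.} 84 (2009), 835--863.

\end{thebibliography}

\end{document}
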